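# Uniform eigenvalue asymptotics for time-frequency and coherent state localization operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov determined, up to constant factors, the exponential rate at which the eigenvalues of two localization operators approach 1. We replace his estimates by asymptotic formulas with small additive errors. For a pair of intervals we compute $\log\frac{\lambda_n}{1-\lambda_n}$ for every $n\ge1$ and every time-bandwidth product $c\ge1$, with an error that tends to $0$ as $n\to\infty$, uniformly in $c$. For the Gaussian coherent state transform on a convex domain of area $c$, in particular a square, we compute $\log(1-\mu_n)$ for every $n\le c$ in terms of an obstacle problem, with a logarithmic error.

## 1. Introduction

Let $1>\lambda_1(c)>\lambda_2(c)>\dots>0$ be the eigenvalues of the time-frequency localization operator for two intervals whose lengths have product $c$. They are the eigenvalues of the kernel $\frac{\sin a(x-y)}{\pi(x-y)}$ on $L^2(-1,1)$, where $a=\pi c/2$.

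For $\Omega\subset\mathbb C$, let $\mu_1(\Omega)\ge\mu_2(\Omega)\ge\dots$ be the eigenvalues of the coherent state localization operator with Gaussian window [Da]. By the Bargmann transform, they are the min-max values of
$$\int_\Omega|F|^2e^{-\varphi}\Big/\int_{\mathbb C}|F|^2e^{-\varphi},\qquad \varphi(z)=\pi|z|^2,$$
on the Fock space $\mathcal F$ of entire functions in $L^2(e^{-\varphi})$.

### Known results

Kulikov [K] proved that, for large $c$ and a square $Q$ of area $c$,
$$-\log(1-\lambda_n(c))\asymp\frac{c-n}{\log\frac{2c}{c-n}}\qquad(n<c-\log^2c),$$
$$-\log(1-\mu_n(Q))\asymp(\sqrt c-\sqrt n)^2\qquad(n<c-c^{0.99}).$$
See also Kulikov and Dam Larsen [KDL]. In [K, §8] he asks for:

- approximations of both quantities with a small error term;
- the limits $\gamma_\varepsilon$ and $\delta_\varepsilon$ of these quantities divided by $c$, for $n\sim(1-\varepsilon)c$;
- an extension of the ranges to $c-n\sim\log c$ and $c-n\sim\sqrt c$.

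The asymptotics of $\lambda_n(c)$ is known for fixed $n$ (Fuchs [Fu]) and for $n-c=O(\log c)$ (Landau and Widom [LW], confirming a formula of Slepian [Sl]). For $n\ge c$, Bonami and Karoui [BK] found $\log\lambda_n(c)$ with error $O(\log n)$. For the counting function
$$N(c,t)=\#\{n:\lambda_n(c)>(1+e^{-t})^{-1}\},$$
Karnik, Romberg and Davenport [KRD] gave explicit inequalities. Azimifard [A] recently proved
$$N(c,t)=c-\frac t{\pi^2}\log\frac{4\pi^2c}{|t|}+O(\log c+|t|)\tag{1}$$
for $6\le t\le c^{1/3}$, and for $6\le -t\le A\log c$ with $A$ fixed. This also gives the order of $-\log(1-\lambda_n)$ for $\log c\ll c-n\le\log^2c$.

Bothner, Deift, Its and Krasovsky [BDIK] found the asymptotics of $\prod_n(1-\gamma\lambda_n(c))$ as $\gamma\to1$ and $c\to\infty$, in terms of elliptic integrals. The leading rate $\gamma_\varepsilon$ is implicit in their work, so we claim no novelty for the function $G$ below.

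For $\mu_n$ and domains with $C^2$ boundary, the limiting profile on the scale $n-c=O(\sqrt c)$ is known (Oldfield [Old], Camper and Guan [CG]). On compact projective manifolds, Finski [Fi] found the leading-order distribution of the exponentially small eigenvalues of Toeplitz operators.

### New results

For $k\ge0$ put
$$\nu(k)=\int_0^{\min(k,1)}\sqrt{\frac{k^2-x^2}{1-x^2}}\,dx,\qquad \tau(k)=\int_0^\infty\Big(1-\sqrt{\frac{k^2+y^2}{1+y^2}}\Big)dy .$$
The function $\nu$ is an increasing homeomorphism of $[0,\infty)$. Define $G$ by
$$G(\nu(k))=\pi\tau(k).$$
Then $G$ decreases from $G(0)=\pi$, through $G(1)=0$, to $-\infty$.

**Theorem 1.** *There is an absolute constant $C$ such that for all $c\ge1$ and $n\ge1$,*
$$\left|\log\frac{\lambda_n(c)}{1-\lambda_n(c)}-c\,G\Big(\frac{n-\frac12}{c}\Big)\right|\le C\left(\frac{\log(2+n/c)}{n}+\frac1{|n-c|+\log(n+1)}\right).$$

The error is always $O(1/\log(n+1))$. Thus both $\lambda_n$ and $1-\lambda_n$ are determined up to a factor $1+o(1)$ as $n\to\infty$, uniformly in $c$. For $n\ge c$ this replaces the error $O(\log n)$ of [BK] by $o(1)$. In particular $\gamma_\varepsilon=G(1-\varepsilon)$, which is asymptotic to $\pi^2\varepsilon/\log(1/\varepsilon)$ as $\varepsilon\to0$.

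The next statement improves both the range and the error in (1).

**Corollary 2.** *Uniformly for $c\ge1$ and $-\infty<t\le\pi c$,*
$$N(c,t)=c\,G^{-1}(t/c)+O(1).$$
*For $|t|\le c$ this equals $c-\frac{t}{\pi^2}\log\frac{4\pi^2ec}{|t|}+O(1+t^2/c)$.*

Now let $\Omega$ be bounded, open and convex. For $t\ge0$, let $v_t$ minimize $\int_\Omega(\frac12|\nabla v|^2+4\pi v)$ among all $v\ge0$ with $v-t\in H_0^1(\Omega)$. This is the classical obstacle problem. Put
$$K_t=\{z\in\Omega:v_t(z)=0\},\qquad T_\Omega(x)=\sup\{t:|K_t|\ge x\}\quad(0<x\le|\Omega|),$$
and $T_\Omega(0)=T_\Omega(0+)$.

**Theorem 3.** *Let $\Omega_0$ be a convex domain of area $1$ and perimeter $P_0$, and let $R=T_{\Omega_0}$. For all $1\le n\le c$,*
$$-\log\big(1-\mu_n(\sqrt c\,\Omega_0)\big)=c\,R(n/c)+O\Big(\log\Big(2+\frac{(c-n)^2}{c}\Big)\Big),$$
*with a constant depending only on $\Omega_0$. The function $R$ is continuous on $[0,1]$, and*
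$$\frac{2\pi}{P_0^2}(1-x)^2\le R(x)\le\frac{2\pi}{P_0^2}(1-x)^2(3-2x)^2.\tag{2}$$

For the square, the limit $\delta_\varepsilon$ therefore exists and equals $R(1-\varepsilon)$. Kulikov's two-sided estimate holds in the whole range $c-n\ge C\sqrt c$. It also acquires a sharp constant:
$$-\log(1-\mu_n(Q))\sim\frac\pi2(\sqrt c-\sqrt n)^2\qquad(\sqrt c\ll c-n\ll c).$$
We do not have a closed formula for $R$ in the case of the square.

For the disk, the radial solution gives $R(x)=1-x+x\log x$, and $1-\mu_n=e^{-c}\sum_{j<n}c^j/j!$ by [Da]. At $n=\lfloor c/2\rfloor$ the error in Theorem 3 is then $\frac12\log c+O(1)$. So the logarithm cannot be removed in general.

The proof of Theorem 1 applies Liouville–Green estimates in the style of Olver [Olv] to a Cauchy transform of the eigenfunction. They are needed only on vertical rays, which avoids any turning-point analysis. The proof of Theorem 3 uses min-max, as in [K], together with Hörmander's estimate. The use of envelopes as weights is familiar from Berman [Be] and Finski [Fi].

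## 2. Proof of Theorem 1

All implied constants in this section are absolute. Fix $n$ and $c\ge1$, and write $\lambda=\lambda_n(c)$.

We use the following classical facts [SP]. The $n$th eigenfunction $\psi$ extends to a real entire function, and the eigenvalue equation holds on all of $\mathbb R$. The function $\psi$ has parity $(-1)^{n-1}$ and exactly $n-1$ zeros in $(-1,1)$. It solves
$$\mathcal L\psi:=((1-z^2)\psi')'+a^2(k^2-z^2)\psi=0\tag{3}$$
for some $k>0$ with $a^2k^2>n(n-1)$. Both indicial exponents at $z=1$ are $0$, so we may normalize $\psi(1)=1$.

We first express $\lambda$ in terms of $k$, and then $k$ in terms of $n$.

### 2.1. A second solution

Define
$$f(z)=\int_{-1}^1\frac{e^{ia(z-s)}}{z-s}\psi(s)\,ds\qquad(z\notin[-1,1]).$$
The function $g(u)=e^{iau}/u$ satisfies $ug''+2g'+a^2ug=0$, which gives $\mathcal L_z\,g(z-s)=\mathcal L_s\,g(z-s)$. Integration by parts then gives $\mathcal Lf=0$. From the definition,
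$$f(z)=\psi(z)\log\frac{z+1}{z-1}+\text{an entire function},\qquad \overline{f(-\bar z)}=(-1)^nf(z).\tag{4}$$
Also, $e^{-iaz}f(z)=A/z+O(z^{-2})$ is holomorphic at infinity.

From now on we consider $f$ on $\mathbb H=\{\operatorname{Im}z\ge0\}\setminus\{\pm1\}$, taking boundary values from above. The expression $(1-z^2)(\psi f'-\psi'f)$ is constant, and letting $z\to1$ in (4) gives
$$(1-z^2)(\psi f'-\psi'f)=2.\tag{5}$$
On the real line, the eigenvalue equation and the Plemelj formula give
$$\operatorname{Im}f=-\pi(1-\lambda)\psi\quad(|x|<1),\qquad \operatorname{Im}f=\pi\lambda\psi\quad(|x|>1).\tag{6}$$
By (5) and (6), $(1-x^2)\operatorname{Im}(\bar ff')$ equals $2\pi(1-\lambda)$ for $|x|<1$ and $-2\pi\lambda$ for $|x|>1$. Its limit at infinity is $-a|A|^2$. Hence
$$(1-x^2)\operatorname{Im}(\bar ff')=2\pi(1-\lambda)\quad(|x|<1),\qquad a|A|^2=2\pi\lambda.\tag{7}$$

Multiply $\mathcal Lf=0$ by $\bar f$ and integrate along the vertical ray $z=x+iy$ above $z_0=x+iy_0\in\mathbb H$. This gives
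$$-i(1-z_0^2)\overline{f(z_0)}f'(z_0)=\int_{y_0}^\infty\big[(1-z^2)|f'|^2+a^2(k^2-z^2)|f|^2\big]dy.\tag{8}$$
The right side has nonzero imaginary part if $x\ne0$, and it is positive if $x=0$. Therefore *$f$ has no zeros in $\mathbb H$*. Moreover $f'/f$ is purely imaginary on the imaginary axis, so $\arg f$ is constant there.

### 2.2. Estimates on vertical rays

In the upper half-plane put
$$p=\sqrt{\frac{z^2-k^2}{z^2-1}},\qquad q=(z^2-1)p,\qquad \ell=\frac{q'}{2q},$$
with $p\to1$ and $q^{1/2}\sim z$ at infinity. Thus $\arg q$ is half the sum of the arguments, taken in $[0,\pi]$, of $z\pm1$ and $z\pm k$. Since $p^2\notin(-\infty,0]$ for $\operatorname{Im}z>0$, we have $\operatorname{Re}p>0$ there.

Let $\xi$ be the primitive of $p$ with $\xi(z)-z\to0$ at infinity. Then $\xi(0)=i\tau(k)$, and $\operatorname{Im}\xi$ increases along upward vertical rays. Define $h$ by
$$f=Aq^{-1/2}e^{ia\xi}h .$$
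At infinity, $h\to1$ and $h'\to0$. With a dot denoting $p^{-1}\frac d{dz}$, equation (3) becomes
$$\ddot h+2ia\dot h=\Psi h,\qquad p\Psi=(\ell/p)'+\ell^2/p .$$
If $\Delta_0(z)$ is the distance from $z$ to $\{\pm1,\pm k\}$, then $|\ell|\le1/\Delta_0$ and $|p\Psi|\lesssim |p|^{-1}\Delta_0^{-2}$. For real $x\ne\pm1,\pm k$, put
$$V(x)=\frac1a\int_0^\infty|p\Psi|(x+iy)\,dy .$$
Integrating the equation for $h$ along a vertical ray gives
$$h(z)=1+\int_z^{z+i\infty}\frac{e^{2ia(\xi(\zeta)-\xi(z))}-1}{2ia}\,p\Psi h\,d\zeta,$$
$$\dot h(z)=-\int_z^{z+i\infty}e^{2ia(\xi(\zeta)-\xi(z))}\,p\Psi h\,d\zeta .$$
The exponentials have modulus at most $1$. By Gronwall's inequality, on the ray above $x$,
$$|h-1|\le e^{V(x)}-1,\qquad|\dot h|\le a(e^{V(x)}-1).\tag{9}$$
On the imaginary axis, $p^2=(y^2+k^2)/(y^2+1)$ and $\Delta_0^2=y^2+\min(k,1)^2$. Hence
$$V(0)\lesssim\frac1{ak^2}\quad(k\le1),\qquad V(0)\lesssim\frac{\log 2k}{ak}\quad(k\ge1).\tag{10}$$

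**Proposition 4.** $\displaystyle 0\le 2a\tau(k)-\log\frac\lambda{1-\lambda}\le3V(0)$.

*Proof.* Let $\Phi(y)=(1+y^2)|f(iy)f'(iy)|$. This is the value of (8) at $z_0=iy$. By (7),
$$\frac{1-\lambda}\lambda=\frac{\Phi(0)}{a|A|^2}.$$
By (8) and the arithmetic-geometric mean inequality,
$$-\Phi'=(1+y^2)|f'|^2+a^2(k^2+y^2)|f|^2\ge2a\,p(iy)\,\Phi .$$
So $\Phi(y)\exp\big(2a\int_0^yp(is)\,ds\big)$ is nonincreasing. Its limit at infinity is $a|A|^2e^{-2a\tau(k)}$, which proves the first inequality.

For the second, note that $p(0)=|q(0)|=k$ and $\ell(0)=0$. By (9),
$$\Phi(0)=|A|^2e^{-2a\tau(k)}|h(0)|\,|iah(0)+\dot h(0)|\le a|A|^2e^{-2a\tau(k)}e^{3V(0)}.\qquad\square$$

### 2.3. A uniform quantization rule

Rules of the following type are known in restricted ranges; see [Du]. We need one that holds for all $n$ and $c$.

**Proposition 5.** *With $b=a|1-k|$, we have $\big|c\,\nu(k)-(n-\tfrac12)\big|\lesssim\dfrac1{1+b}$.*

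*Proof.* Let $\theta$ be a continuous argument of $f$ on $\mathbb H$. By (4) it extends continuously to $\pm1$, with $\theta(-1)\in\pi\mathbb Z$, and we may take $\theta(1)=0$.

On $(-1,1)$ the derivative $\theta'$ is positive and even, by (7) and (4). By (6), $\theta$ lies in $\pi\mathbb Z$ exactly at the $n-1$ zeros of $\psi$. Hence $\theta(0)=-\pi n/2$.

The function $h$ has no zeros in $\mathbb H\setminus\{\pm k\}$, so it has a continuous argument there that vanishes at infinity. On the imaginary axis this argument is constant, and hence zero. Therefore (9) gives, for $x>0$ with $V(x)\le1/3$,
$$\theta(x)+\frac{\pi n}2=a\operatorname{Re}\xi(x)+\frac{\pi-\arg q(x)}2+O(V(x)).\tag{11}$$
Let $b_0$ be a large absolute constant.

*Case $b\ge b_0$.* Take $x=(1+k)/2$. On the ray above $x$,
$$|p|^2=\frac{|z+k|}{|z+1|}\in[\tfrac13,3],\qquad\Delta_0^2=y^2+\frac{(1-k)^2}4.$$
So $V(x)\lesssim1/b$. Also $\arg q(x)=\pi/2$. Since $p$ is imaginary between $1$ and $k$, we have $\operatorname{Re}\xi(x)=\nu(k)$. By (11), it remains to show that $\theta(x)=O(1/b)$.

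Equation (3) gives
$$(1-s^2)\psi'(s)=-a^2\int_1^s(k^2-u^2)\psi(u)\,du .$$
Hence $\psi$ increases as $s$ moves from $1$ to $k$. On that interval $\psi\ge1$ and $(1-s^2)\psi'\le0$. By (6), $\operatorname{Im}f$ does not vanish there, so $|\theta(x)|<\pi$.

Next, $f'/f=iap-\ell+p\dot h/h=iap(1+O(1/b))$ at $x$, and $(1-x^2)ip=-iq=|q|$. Thus (5) gives
$$\frac2{\psi(x)f(x)}=a|q(x)|\big(1+O(1/b)\big)-(1-x^2)\frac{\psi'(x)}{\psi(x)} .$$
The last term, including its sign, is nonnegative. So the right side has argument $O(1/b)$. Since $|\theta(x)|<\pi$, we get $\theta(x)=O(1/b)$.

*Case $b<b_0$.* If $a\le4b_0$, then $ak$, $n$ and $c\,\nu(k)$ are bounded, and there is nothing to prove. Otherwise take $x=1-2b_0/a$. On the ray above $x$ we have $|p|\asymp1$ and $\Delta_0^2\ge y^2+(b_0/a)^2$, with constants independent of $b_0$. So $V(x)\le1/3$ if $b_0$ is large.

On $[x,1]$ we have $a^2|k^2-s^2|\le Ba$ for a constant $B$. Consequently
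$$a|\nu(k)-\operatorname{Re}\xi(x)|\le\int_x^1\sqrt{\frac{Ba}{1-s}}\,ds=O(1).$$
The Legendre polynomial of degree $m=\lceil\sqrt{Ba}\,\rceil$ has zeros $\cos\vartheta_j$ with $\vartheta_j\ge\pi(j-\frac12)/(m+\frac12)$ [Sz, Theorem 6.21.2]. Only $O(1)$ of them lie in $[x,1]$. By Sturm comparison, $\psi$ also has $O(1)$ zeros there, so $\theta(x)=O(1)$. Now (11) gives $c\,\nu(k)=n+O(1)$. $\square$

### 2.4. Conclusion

Let $\mathbf K$ be the complete elliptic integral of the first kind. Put $\kappa=\min(k,1/k)$ and $\kappa'=\sqrt{1-\kappa^2}$. Differentiation gives, for $k\ne1$,
$$\nu'(k)=\min(k,1)\,\mathbf K(\kappa),\qquad\tau'(k)=-\min(k,1)\,\mathbf K(\kappa').\tag{12}$$
Recall that $\mathbf K(\kappa)\asymp\log(4/\kappa')$. It follows that $\nu(k)\asymp\min(k^2,k)$, that
$$|1-\nu(k)|\asymp|1-k|\log(2+1/|1-k|),$$
and that
$$-G'(x)\asymp\begin{cases}\log(2/x),&0<x\le3/4,\\ 1/\log(2+1/|1-x|),&1/4\le x\le4,\\ \log x,&x\ge3/2.\end{cases}\tag{13}$$

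*Proof of Theorem 1.* By continuity in $c$, we may assume that $n+c$ is large. Put $x=(n-\frac12)/c$. Proposition 5 gives
$$|\nu(k)/x-1|\lesssim\frac1{n(1+b)}.$$
This tends to $0$ as $n+c\to\infty$: if $n$ stays bounded, then $\nu(k)=O(1/c)$, so $k\to0$ and $b\to\infty$. We may thus assume $|\nu(k)/x-1|\le1/4$.

Since $2a\tau(k)=cG(\nu(k))$, Propositions 4 and 5 bound the error in Theorem 1 by a constant times
$$V(0)+\frac{\sup_I|G'|}{1+b},\tag{14}$$
where $I$ is the interval between $x$ and $\nu(k)$. We estimate this using (10) and (13).

If $x\le1/2$, then $ak^2\asymp n$ and $b\asymp c$. So (14) is $\lesssim1/n+\log(2/x)/c\lesssim1/n$.

If $x\ge2$, then $k\asymp x$ and $b\asymp ak\asymp n$. So (14) is $\lesssim(\log x)/n$.

If $1/2<x<2$, then $k\asymp1$ and $V(0)\lesssim1/n$. Put $\beta=1+b$ and $\Lambda=\log(2+c/\beta)$. The function $s\log(2+1/s)$ is increasing, so $|1-\nu(k)|\lesssim\beta\Lambda/c$. By Proposition 5, all of $I$ lies within $O(\beta\Lambda/c)$ of $1$. Hence
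$$\sup_I|G'|\lesssim1/\Lambda,\qquad|n-c|\lesssim\beta\Lambda .$$
The same monotonicity gives $\beta\Lambda\ge\log(2+c)\gtrsim\log(n+1)$. So the second term of (14) is $\lesssim1/(\beta\Lambda)\lesssim1/(|n-c|+\log(n+1))$. $\square$

*Proof of Corollary 2.* Put $g(u)=cG((u-\frac12)/c)$ for $u\ge\frac12$, and $s_n=\log\frac{\lambda_n}{1-\lambda_n}$. By (13), $-g'(u)\gtrsim1/\log(3+u)$ whenever $|u-\frac12-c|\ge1$. By Theorem 1, $|s_n-g(n)|\lesssim1/\log(n+1)$.

So there is an absolute $M$ such that $s_n>g(n+M)$ for all $n$, and $s_n<g(n-M)$ for $n>M$. This gives $N(c,t)=g^{-1}(t)+O(1)$, which is the first claim.

For the second, use (12) and the standard expansion
$$\pi\mathbf K(\kappa)/\mathbf K(\kappa')=\log(16/\kappa'^2)+O(\kappa'^2).$$
Near $k=1$ we have $|\tau|=\frac\pi4\kappa'^2(1+O(\kappa'^2))$. Hence
$$\frac{d\nu}{d\tau}=-\frac1\pi\log\frac{4\pi}{|\tau|}+O(|\tau|)\qquad(|\tau|\le1/\pi).$$
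Integrate from $0$ to $\tau=t/(\pi c)$. $\square$

## 3. Proof of Theorem 3

Let $\Omega$ be a convex domain with area $c$, perimeter $P$ and inradius $r$. Write
$$T=T_\Omega,\qquad\mu_n=\mu_n(\Omega),\qquad d(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega),\qquad d_t=\sqrt{t/2\pi}.$$
Implied constants are absolute in §§3.1–3.3. We use two standard results.

*The obstacle problem* [Fr, Chapter 1]. We have $v_t\in C(\overline\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and $\Delta v_t=4\pi\mathbf 1_{\Omega\setminus K_t}$.

*Hörmander's estimate* [H]. Let $\phi$ be continuous and subharmonic on $\mathbb C$. Let $g\in L^2$ have compact support, and suppose that $\Delta\phi\ge\beta>0$ near that support. Then $\bar\partial u=g$ has a solution with
$$\int|u|^2e^{-\phi}\le\frac4\beta\int|g|^2e^{-\phi}.\tag{15}$$
This version follows from the smooth, strictly subharmonic case by mollifying $\phi$, adding $\varepsilon|z|^2$ and taking a weak limit. The solution of least norm depends linearly on $g$. It is the only solution in $L^2(e^{-\phi})$ that is orthogonal to all entire functions in that space.

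### 3.1. The obstacle problem

**Lemma 6.** *For $0\le s<t$ the following hold.*

*(a) $2\pi(d_t-d)_+^2\le v_t\le(t-\pi d^2)_+$ and $|\nabla v_t|\le4\pi d_t$ in $\Omega$.*

*(b) $0\le v_t-v_s\le t-s$ and $tv_s\le sv_t$.*

*(c) $c-|K_t|\le Pd_t$. If $K_t\neq\emptyset$, then $d_t\le r$ and $c-|K_t|\ge Pd_t(1-\frac{d_t}{2r})$.*

*(d) $0\le T(x)-T(y)\le\int_x^y\log(c/u)\,du$ for $0\le x<y\le c$.*

*Proof.* We use a comparison principle. Suppose that $u_2\ge0$ and $\Delta u_2\le4\pi$, that $\Delta u_1\ge4\pi$ on $\{u_1>0\}$, and that $u_1\le u_2$ on the boundary. Then $u_1\le u_2$, because $u_1-u_2$ is subharmonic where it is positive. This immediately gives $v_t\le t$ and (b).

(a) For the lower bound, take $u_1=2\pi(d_t-l)_+^2$, where $l$ is the distance to a supporting line. For the upper bound at $z$, take $u_2(\zeta)=(t-\pi d(z)^2)_++\pi|\zeta-z|^2$ on the disk $|\zeta-z|<d(z)$.

In particular $v_t\ge t-4\pi d_t\,d$. We may therefore compare $v_t(\cdot+\zeta)$ with $v_t+4\pi d_t|\zeta|$ on $\Omega\cap(\Omega-\zeta)$. This gives the gradient bound.

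(c) By (a) and the divergence theorem, $4\pi(c-|K_t|)=\int_\Omega\Delta v_t\le4\pi d_tP$. By (a) again, $K_t\subset\{d\ge d_t\}$. For $s<r$, the convex set $\{d>s\}$ contains a copy of $\Omega$ scaled by $1-s/r$. So its perimeter is at least $P(1-s/r)$. Integrate over $0<s<d_t$, using the coarea formula.

(d) Let $x>0$ and suppose $T(y)<s<t<T(x)$. Then $|K_s|<y$ and $|K_t|\ge x$. Put $\omega=1-(v_t-v_s)/(t-s)$. Then $\omega\in H^1_0(\Omega)$, $0\le\omega\le1$, and $\omega=1$ on $K_t$.

By symmetrization [PS], the Dirichlet integral of $\omega$ is at least the capacity of the annulus between concentric disks of areas $x$ and $c$. Thus
$$\frac{4\pi}{\log(c/x)}\le\int|\nabla\omega|^2=-\int\omega\Delta\omega\le\frac{4\pi(y-x)}{t-s}.$$
Hence $T(x)-T(y)\le(y-x)\log(c/x)$. Subdividing $[x,y]$ gives the integral bound, and $x=0$ follows by a limit. $\square$

Part (c) gives $T(x)\ge2\pi(c-x)^2/P^2$. Conversely, suppose $|K_t|\ge x>0$. Then (c) gives
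$$d_t\le\frac{c-x}P\Big(1+\frac{d_t}r\Big)\le\frac{2(c-x)}P .$$
Since $c\le Pr$, we get $d_t/r\le2(1-x/c)$, and so $d_t\le\frac{c-x}{P}(3-2x/c)$. Taking $c=1$ proves (2). The continuity of $R$ follows from (d).

### 3.2. Lower bound for the eigenvalues

**Proposition 7.** *There is an absolute constant $C_1$ such that, if $t\ge2$ and $1\le n\le|K_t|-C_1P/\sqrt t$, then $1-\mu_n\le te^{-t}$.*

*Proof.* Put $D_s=\{d\ge sd_t\}$ and $S=D_{1/2}$. The set $D_1$ is compact and convex and contains $K_t$. Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ near $S$, is supported in $D_{1/4}$, and satisfies $|\nabla\chi|^2+|\Delta\chi|\lesssim1/t$.

*Step 1: polynomials concentrate on $S$.* Let
$$\phi_1(z)=2\int_{K_t}\log|z-\zeta|\,dA(\zeta),\qquad j=|K_t|-n.$$
For a nonzero polynomial $\Pi$ of degree less than $n$, put $U_\Pi=|\Pi|^2e^{-\phi_1}$. Then $U_\Pi=O(|z|^{-2-2j})$, and we normalize $\int_{\mathbb C}U_\Pi=1$.

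Let $\Xi(w)=\gamma w+O(1)$ map $\{|w|>1\}$ conformally onto $\mathbb C\setminus D_1$. Here $\gamma$ is the logarithmic capacity of $D_1$, so $\gamma\le P/2$. By convexity, $\operatorname{Re}(1+w\Xi''/\Xi')>0$. The Herglotz formula then gives
$$\Xi'(w)=\gamma\exp\Big(2\int\log(1-\zeta/w)\,d\sigma(\zeta)\Big)$$
for a probability measure $\sigma$ on the unit circle. Hence $|\Xi'|\le2P$. With $\varrho=1+d_t/(4P)$, it follows that $\Xi$ maps $\{1<|w|\le\varrho\}$ into $S$.

The function $U_\Pi(\Xi(w))\,|\Xi'(w)|^2\,|w|^{2+2j}$ is locally the squared modulus of a holomorphic function, and it is bounded near infinity. So its circular means $m(s)$ are nonincreasing. Therefore
$$\int_{\mathbb C\setminus S}U_\Pi\le2\pi\int_\varrho^\infty\frac{m(s)\,ds}{s^{1+2j}}\le\varrho^{-2j}\,2\pi\int_1^\infty\frac{m(s)\,ds}{s^{1+2j}}\le\varrho^{-2j}\le\varepsilon .$$
Since $d_t\le P$ and $j\ge C_1P/\sqrt t$, we can make $\varepsilon$ any small absolute constant by taking $C_1$ large.

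*Step 2: transfer to the Fock space.* Extend $v=v_t$ by the value $t$ outside $\Omega$. The function $\varphi-v$ is subharmonic in $\Omega$. It is at least $\varphi-t$ everywhere, with equality off $\Omega$, so it is subharmonic on $\mathbb C$. Thus
$$\phi=\varphi-v+v/t=(1-1/t)(\varphi-v)+\varphi/t$$
satisfies $\Delta\phi\ge4\pi/t$. It differs from $\varphi-v$ by at most $1$.

In $\Omega$ the function $\varphi-v-\phi_1$ is harmonic, so it equals $2\operatorname{Re}H$ with $H$ holomorphic. Put $g=\chi\Pi e^H$, so that $|g|^2e^{v-\varphi}=\chi^2U_\Pi$. Let $u$ be the least-norm solution of $\bar\partial u=\bar\partial g$ in $L^2(e^{-\phi})$. By (15),
$$\int|u|^2e^{v-\varphi}\lesssim t\int|\nabla\chi|^2U_\Pi\lesssim\varepsilon .$$
So $F=g-u$ belongs to $\mathcal F$, and for small $\varepsilon$ the function $U=|F|^2e^{v-\varphi}$ satisfies
$$\int_SU\ge\frac12,\qquad\int_{\mathbb C\setminus S}U\lesssim\varepsilon.\tag{16}$$
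In particular the linear map $\Pi\mapsto F$ is injective.

*Step 3: a lower bound for the norm of $F$.* Put $W=(t-1)v_t-tv_{t-1}$ in $\Omega$. By Lemma 6(b), $0\le W\le t$ and $W=0$ on $K_t$. Also
$$\Delta W=4\pi\big(t\mathbf 1_{K_{t-1}\setminus K_t}-\mathbf 1_{\Omega\setminus K_t}\big).$$
Since $K_{t-1}\subset D_{1/\sqrt2}$, every disk of radius $d_t/5$ centred in $D_{1/4}\setminus S$ lies in $\Omega\setminus K_{t-1}$. The interior gradient estimate gives $|\nabla W|\lesssim\sqrt t$ on $D_{1/4}\setminus S$. Hence $|\Delta(\chi W)|\lesssim1$ off $S$.

The function $U$ is subharmonic in $\Omega\setminus K_t$, because $\varphi-v$ is harmonic there. Thus
$$0\le\int\chi W\Delta U=\int U\Delta(\chi W).$$
Together with (16), this gives
$$\frac12\le\int_SU\le t\int_{K_{t-1}}U+O(\varepsilon).$$
On $K_{t-1}$ we have $v\le1$. Hence $\int_{\mathbb C}|F|^2e^{-\varphi}\ge1/(4et)$ for small $\varepsilon$.

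On the other hand, (16) gives $\int_{\mathbb C\setminus\Omega}|F|^2e^{-\varphi}\lesssim\varepsilon e^{-t}$. For small $\varepsilon$, the proportion of mass outside $\Omega$ is therefore at most $te^{-t}$ on an $n$-dimensional subspace of $\mathcal F$. The min-max principle finishes the proof. $\square$

### 3.3. Upper bound for the eigenvalues

**Proposition 8.** *There is an absolute constant $C_2$ with the following property. Let $t\ge2$ and $\rho=1+1/(r\sqrt t)$. If $n>\rho^2|K_t|+C_2P/\sqrt t$, or if $|K_t|=0$, then*
$$1-\mu_n\gtrsim(\rho t)^{-2}e^{-\rho^2t}.$$

*Proof.* Let $\Omega'$ be the dilate of $\Omega$ by $\rho$ about the centre of a largest inscribed disk. Put $t'=\rho^2t$, and let $v$ solve the obstacle problem in $\Omega'$ with boundary value $t'$. By scaling, its zero set $K'$ has area $\rho^2|K_t|$. By convexity, $\Omega'$ contains the $t^{-1/2}$-neighbourhood of $\Omega$. So Lemma 6(a) gives $v\le t'-1/t$ on $\Omega$.

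For $F\in\mathcal F$ put $U=|F|^2e^{v-\varphi}$. Let $X$, $Y$, $Z$ be the integrals of $U$ over the parts of $\Omega'$ where, respectively,
$$v\le t'/4,\qquad t'/4<v\le t'-1/t,\qquad v>t'-1/t .$$
Note that $1/t\le t'/4$. We have
$$\int_\Omega|F|^2e^{-\varphi}\le X+Y,\qquad Z\le e^{t'}\int_{\mathbb C\setminus\Omega}|F|^2e^{-\varphi}.$$
By min-max, it suffices to prove
$$X+Y\lesssim tt'Z\tag{17}$$
on a subspace of $\mathcal F$ of codimension less than $n$.

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Put
$$w(s)=(t'-s)\,\vartheta(4s/t')\,\vartheta\big(t(t'-s)\big).$$
The function $w(v)\ge0$ has compact support in $\Omega'\setminus K'$, where $v$ is smooth and $U$ is subharmonic. So $\int U\Delta(w(v))\ge0$. Here
$$\Delta(w(v))=w''(v)|\nabla v|^2+4\pi w'(v),\qquad|\nabla v|^2\le8\pi t'.$$
On the three parts of $\Omega'$ this Laplacian is $O(1)$, $-4\pi$ and $O(tt')$, respectively. Hence, with $C_0$ absolute,
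$$Y\le C_0(X+tt'Z).\tag{18}$$

If $|K_t|=0$, then $\Delta v=4\pi$ and $U$ is subharmonic in all of $\Omega'$. We may then omit the factor $\vartheta(4s/t')$, and the same computation gives (17) for every $F$.

In the remaining case, let $M$ be a large absolute constant, and put
$$\sigma=\mathbf 1_{K'}+\frac M{t'}\mathbf 1_{\Omega'\setminus K'},\qquad \phi_2(z)=2\int\log|z-\zeta|\,\sigma(\zeta)\,dA(\zeta).$$
By Lemma 6(c), $m=\int\sigma\le\rho^2|K_t|+MP/\sqrt t$. With $C_2=M$ we have $m<n$. The entire functions in $L^2(e^{-\phi_2})$ are the polynomials of degree less than $m-1$. They form a space of dimension at most $m$.

In $\Omega'$ the function $\varphi-v+Mv/t'-\phi_2$ is harmonic. Write it as $2\operatorname{Re}H$ with $H$ holomorphic, and put
$$\chi=1-\vartheta\big(4v/(3t')\big),\qquad g=\chi Fe^{-H}.$$
Then $g$ has compact support in $\Omega'$, and $|g|^2e^{-\phi_2}=\chi^2Ue^{-Mv/t'}$.

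Require $g$ to be orthogonal in $L^2(e^{-\phi_2})$ to the above polynomials. This imposes fewer than $n$ linear conditions on $F$. It makes $g$ the least-norm solution of $\bar\partial u=\bar\partial g$.

The gradient of $\chi$ is supported where $3t'/8\le v\le3t'/4$, and $|\nabla\chi|^2\lesssim1/t'$. Near that set $\Delta\phi_2=4\pi M/t'$. So (15) gives
$$e^{-M/4}X\le\int|g|^2e^{-\phi_2}\lesssim\frac{t'}M\int|\nabla\chi|^2Ue^{-Mv/t'}\lesssim\frac{e^{-3M/8}}MY .$$
Choose $M$ so that $X\le Y/(2C_0)$. Then (18) gives (17). $\square$

### 3.4. Conclusion

Let $\Omega=\sqrt c\,\Omega_0$ with $c\ge1$. Constants may now depend on $\Omega_0$. By scaling, $T(x)=cR(x/c)$ and $P\asymp r\asymp\sqrt c$. In Proposition 8 we have
$$(\rho^2-1)c\lesssim\sqrt{c/t},\qquad\rho^2t=t+O(1+\sqrt{t/c}).$$
Write $L_n=-\log(1-\mu_n)$. By Propositions 7 and 8, there is a constant $B$ such that for all $t\ge2$:

- (I) If $n\le|K_t|-B\sqrt{c/t}$, then $L_n\ge t-\log t$.
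- (II) If $n>|K_t|+B\sqrt{c/t}$ or $|K_t|=0$, then $L_n\le t+2\log t+B(1+\sqrt{t/c})$.

Let $1\le n\le c$ and $t_0=T(n)$. By (2), $t_0\asymp(c-n)^2/c$. We must show that $L_n=t_0+O(\log(2+t_0))$.

Suppose first that $t_0$ exceeds a large constant. Put $E=2B\sqrt{c/t_0}$. Then $E\asymp c/(c-n)\asymp(c-n)/t_0$, so $E\le(c-n)/2$. We claim that
$$J:=\int_{(n-E)_+}^{n+E}\log\frac cu\,du\lesssim\log t_0 .$$
If $n\ge c/2$, the integrand is $O((c-n)/c)$, so $J=O(1)$. If $n<c/2$, then $E\asymp1$ and $t_0\asymp c$, so $J\lesssim\log 2c\lesssim\log t_0$.

Put $t_\pm=t_0\pm(J+1)$, so that $t_-\ge t_0/2\ge2$. By Lemma 6(d),
$$t_-<T(n+E),\qquad t_+>T((n-E)_+).$$
The first inequality gives $|K_{t_-}|\ge n+E$, so (I) applies at $t_-$. The second gives $|K_{t_+}|<n-E$ if $n>E$, and $|K_{t_+}|=0$ otherwise. So (II) applies at $t_+$. Since $t_+\lesssim c$, we obtain $L_n=t_0+O(\log t_0)$.

Finally, suppose that $t_0$ is bounded, so that $c-n\lesssim\sqrt c$. By Lemma 6(c), either $K_t$ is empty or $c-|K_t|\gtrsim\sqrt{ct}$. Hence (II) applies when $t$ is a sufficiently large constant, and $0\le L_n\lesssim1$. This proves Theorem 3. $\square$
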